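\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sone}{\mathsf S^1}
\newcommand{\Ss}{\mathbb S}
\newcommand{\g}{\mathrm g}
\newcommand{\B}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm*}{\sc Theorem}
\newtheorem*{maincor*}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Minimal tori in ellipsoids via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Bettiol and Piccione on minimal tori that bifurcate from the Clifford torus in $3$-dimensional ellipsoids. The bifurcation branches are level curves of an explicit average of a concave function. This also shows that all branches continue in the same direction, as those authors conjectured, so every ellipsoid invariant under a $2$-torus contains infinitely many noncongruent immersed minimal tori.
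\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces of prescribed topology are hard to find in a general Riemannian $3$-sphere, and many of the known examples come from symmetry. In the round sphere, the Clifford torus is the only embedded minimal torus up to congruence, by a theorem of Brendle~\cite{brendle}, while \^Otsuki~\cite{otsuki} found infinitely many immersed ones that are invariant under a circle. Bettiol and Piccione~\cite{BP} studied how this picture changes in the ellipsoids
\[
\Ss^3_a:=\left\{(z,w)\in\C^2:\frac{|z|^2}{a^2}+|w|^2=1\right\},\qquad a>0.
\]
Each of these contains the minimal \emph{Clifford torus} $\Sigma_a:=\Ss^3_a\cap\{|w|^2=\frac12\}$. Throughout, the circle $\Sone$ acts by rotating $w$, and two immersed surfaces are \emph{congruent} if an isometry of $\Ss^3_a$ carries the image of one onto the image of the other. We give a direct proof of the main theorem of \cite{BP}, in the following sharper form:

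\begin{mainthm*}
For $q\in\Q\cap(0,2)$, set $a_q:=q/\sqrt{4-q^2}$. These values are dense in $(0,+\infty)$, and the following hold:
\begin{enumerate}[\rm (i)]
\item A bifurcation branch $\B_q$ of $\Sone$-invariant immersed minimal tori issues from the Clifford torus $\Sigma_{a_q}$;
\item Every branch persists until $a=0$. For each $0<a<a_q$, the branch $\B_q$ contains exactly one torus in $\Ss^3_a$ up to congruence, and this torus is not congruent to $\Sigma_a$. For $a>a_q$, it contains none;
\item Tori in $\Ss^3_a$ that belong to different branches are not congruent;
\item All tori in the branch $\B_1$, which issues at $a_1=\frac1{\sqrt3}$, are embedded.
\end{enumerate}
\end{mainthm*}

If $q=j/k$ in lowest terms, then $\B_q$ is a real analytic curve of minimal immersions of a fixed torus, passing through a $k$-fold covering of $\Sigma_{a_q}$. It coincides with the branch denoted $\B_{(j,k)}$ in \cite{BP}, see Remark~\ref{rem:same}.

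The result in \cite{BP} allows a branch other than $\B_1$ to continue towards either $a=0$ or $a=+\infty$. Item (ii) excludes the second alternative, as conjectured in \cite[Fig.~2]{BP}. It thereby removes the possible exceptional value of $a$ from the corollary in that paper:

\begin{maincor*}
For every $a>0$, there are infinitely many congruence classes of $\Sone$-invariant immersed minimal tori in $\Ss^3_a$. If $a<\frac1{\sqrt3}$, they include that of an embedded torus not congruent to $\Sigma_a$.
\end{maincor*}

Both the proof in \cite{BP} and ours start from the reduction of Hsiang--Lawson~\cite{HL} to geodesics on a surface of revolution. Bettiol and Piccione then use the local bifurcation theorem of Crandall--Rabinowitz~\cite{CR} and the global one of Rabinowitz~\cite{rabinowitz}. For the latter, they separate the branches by counting intersections, and prove a properness statement that relies on their analysis \cite{BP2} of geodesics near a singular boundary. The direction of $\B_1$ is then deduced from Brendle's theorem.

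None of these steps is needed here. We write the geodesics explicitly, with a parameter in which their rotation number is the average of an elementary function $h_a$. This function is concave, so the rotation number is monotone, and the branches are obtained from the Intermediate Value Theorem.

Several ingredients are classical. Closing up geodesics by means of a period integral is how \^Otsuki tori are constructed in the round sphere, see \cite{otsuki,HL} and the exposition by Penskoi~\cite{penskoi}. In that case, monotonicity of the period is also due to \^Otsuki, and was reproved by Andrews and Li~\cite[Sec.~5]{AL}; Lemma~\ref{lem:twist} recovers it for $a=1$. The normal form \eqref{eq:metric} for metrics of revolution goes back to Darboux, and the fact that the odd part of $h_a$ does not affect the rotation number underlies the theory of Zoll and Tannery surfaces, see Besse~\cite[Ch.~4]{besse}. Zelditch~\cite{zelditch} used the same normal form to study the twist condition. Our contribution is to apply it to the orbit space of $\Ss^3_a$, and to observe that $h_a$ is concave.

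Section~\ref{sec:setup} contains the symmetry reduction and the formula for the geodesics. In Section~\ref{sec:bif}, we study their rotation number and deduce the Theorem and the Corollary.

\section{Geometric setup}\label{sec:setup}

\subsection{Symmetry reduction}
On the open subset of $\Ss^3_a$ where $zw\neq0$, we use the coordinates
\[
(z,w)=\big(a\sin\tfrac\phi2\;e^{i\theta},\ \cos\tfrac\phi2\;e^{i\psi}\big),\qquad \phi\in(0,\pi),\quad\theta,\psi\in\R/2\pi\Z,
\]
so that $\Sigma_a=\{\phi=\frac\pi2\}$. The metric of $\Ss^3_a$ is $\check\g_a+\cos^2\frac\phi2\,\dd\psi^2$, where
\[
\check\g_a=\tfrac14\big(a^2\cos^2\tfrac\phi2+\sin^2\tfrac\phi2\big)\,\dd\phi^2+a^2\sin^2\tfrac\phi2\;\dd\theta^2,
\]
and the $\Sone$-orbits have length $V=2\pi\cos\frac\phi2$.

Let $\gamma$ be a regular curve in the $(\phi,\theta)$-annulus, with unit normal $\nu$ and geodesic curvature $\kappa$ for $\check\g_a$. The $\Sone$-invariant surface over $\gamma$ has principal curvatures $\kappa$ and $-\partial_\nu\log V$, whose sum is $V$ times the geodesic curvature of $\gamma$ for $V^2\check\g_a$. Hence \emph{this surface is minimal if and only if $\gamma$ is a geodesic of $V^2\check\g_a$}, which is a special case of \cite[Thm.~2]{HL}. Here and below, geodesics need not have constant speed.

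We denote by $\Omega_a$ the annulus with the rescaled metric
\begin{equation}\label{eq:metric}
(\pi a)^{-2}\,V^2\,\check\g_a=h_a(\cos\phi)^2\,\dd\phi^2+\sin^2\phi\;\dd\theta^2,
\end{equation}
where
\begin{equation}\label{eq:h}
h_a(u):=\tfrac12\sqrt{(1+u)^2+a^{-2}(1-u^2)},\qquad u\in[-1,1].
\end{equation}

\subsection{\texorpdfstring{Geodesics in $\Omega_a$}{Geodesics in the orbit space}}
If $h_a$ were replaced by $1$, then \eqref{eq:metric} would be the round metric, in which the curves $\cot\phi=s\cos\theta$ are great circles. To account for $h_a$, it suffices to change the rate at which $\theta$ increases. For $s\in\R$, define $\gamma_{a,s}(t)=(\phi_s(t),\theta_{a,s}(t))$, $t\in\R$, by
\begin{equation}\label{eq:gamma}
\cot\phi_s(t)=s\cos t,\qquad \theta_{a,s}(t)=\int_0^t h_a\big(\cos\phi_s(\xi)\big)\,\dd\xi.
\end{equation}

\begin{proposition}\label{prop:geod}
Each $\gamma_{a,s}$ is a geodesic in $\Omega_a$. Consequently,
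\[
X_{a,s}\colon\R^2\to\Ss^3_a,\qquad X_{a,s}(t,\psi):=\Big(a\sin\tfrac{\phi_s(t)}2\;e^{i\theta_{a,s}(t)},\ \cos\tfrac{\phi_s(t)}2\;e^{i\psi}\Big),
\]
is an $\Sone$-invariant minimal immersion, real analytic in $(a,s,t,\psi)$.
\end{proposition}

\begin{proof}
From \eqref{eq:gamma}, we have $\dot\phi=s\sin t\,\sin^2\phi$ and $(1+s^2\cos^2t)\sin^2\phi=1$, so
\[
\|\dot\gamma_{a,s}\|^2=h_a^2\,\big(\dot\phi^2+\sin^2\phi\big)=(1+s^2)\,h_a^2\,\sin^4\phi>0.
\]
The unit tangent vector $T$ therefore satisfies Clairaut's relation
\[
\langle T,\partial_\theta\rangle=\frac{h_a\sin^2\phi}{\|\dot\gamma_{a,s}\|}=\frac1{\sqrt{1+s^2}}.
\]
Since $\partial_\theta$ is a Killing field, differentiating shows that $\nabla_TT$ is orthogonal to $\partial_\theta$. It is also orthogonal to $T$, so it vanishes wherever $\dot\phi\neq0$, that is, wherever $s\sin t\neq0$. By continuity, it vanishes for all $(s,t)$. Analyticity is clear from \eqref{eq:gamma}.
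\end{proof}

The image of $X_{a,0}$ is $\Sigma_a$ and, following \cite{BP}, we call $\gamma_{a,0}$ the \emph{Clifford geodesic}.

\subsection{Congruence}
The number $|s|$ can be read off from the induced metric. This distinguishes the above surfaces without any knowledge of the isometry group of $\Ss^3_a$, so the round case $a=1$ requires no separate argument.

\begin{proposition}\label{prop:cong}
The immersions $X_{a,s}$ and $X_{a,s'}$ are congruent if and only if $|s|=|s'|$.
\end{proposition}

\begin{proof}
Since $\phi_{-s}(t)=\phi_s(t+\pi)$, the images of $X_{a,s}$ and $X_{a,-s}$ differ by a rotation of $z$.

Conversely, suppose that an isometry $F$ maps the image of $X_{a,s}$ onto that of $X_{a,s'}$. The latter is a countable union of compact embedded disks so, by Baire's theorem, $F\circ X_{a,s}$ maps some open set into one of them. The two induced metrics on $\R^2$ thus have isometric open subsets. These metrics are real analytic, and complete by periodicity. Hence they are globally isometric: an isometry between connected open subsets of complete, simply connected, real analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, Cor.~6.4]{KN}.

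After a change of variable $t\mapsto\tau\in\R$, the metric induced by $X_{a,s}$ becomes $r^2(\dd\tau^2+\dd\psi^2)$, where $r=\cos\frac{\phi_s}2$. An isometry between two such metrics is a conformal diffeomorphism of the Euclidean plane, hence a similarity, so it preserves the ratio $\max r/\min r$. The range of $\phi_s$ is $[\alpha,\pi-\alpha]$, where $\cot\alpha=|s|$. Thus, this ratio equals $\cot\frac\alpha2=|s|+\sqrt{1+s^2}$, which determines $|s|$.
\end{proof}

\section{Branches issuing from the Clifford geodesic}\label{sec:bif}

\subsection{Rotation number}
Consider the real analytic function
\begin{equation}\label{eq:Theta}
\Theta(a,s):=\frac1{2\pi}\int_0^{2\pi}h_a\big(u_s(t)\big)\,\dd t,\qquad u_s(t):=\cos\phi_s(t)=\frac{s\cos t}{\sqrt{1+s^2\cos^2t}}.
\end{equation}
When $t$ increases by $2\pi$, the value of $\phi_s$ is unchanged and $\theta_{a,s}$ increases by $2\pi\,\Theta(a,s)$. So, if $\Theta(a,s)=k/j$ for coprime positive integers $j$ and $k$, then $X_{a,s}$ descends to an immersed minimal torus
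\begin{equation}\label{eq:torus}
X_{a,s}\colon(\R/2\pi j\Z)\times(\R/2\pi\Z)\longrightarrow\Ss^3_a,
\end{equation}
on which $z$ winds $k$ times around $0$. Everything now rests on the following:

\begin{lemma}\label{lem:twist}
For each $a>0$, the function $\Theta(a,s)$ is even in $s$, and decreases strictly from $\frac12\sqrt{1+a^{-2}}$ to $\frac12$ as $|s|$ increases from $0$ to $+\infty$.
\end{lemma}

\begin{proof}
Since $u_s(t+\pi)=-u_s(t)$, we may replace the integrand in \eqref{eq:Theta} with $H(|u_s(t)|)$, where $H(u):=\frac12\big(h_a(u)+h_a(-u)\big)$. From \eqref{eq:h}, we compute
\[
h_a''=-\frac1{16\,a^4\,h_a^3}<0\quad\text{on }(-1,1).
\]
Thus $H$ is even and strictly concave, so it decreases strictly on $[0,1]$, from $H(0)=\frac12\sqrt{1+a^{-2}}$ to $H(1)=\frac12$. Whenever $\cos t\neq0$, the quantity $|u_s(t)|$ increases strictly from $0$ to $1$ as $|s|$ increases from $0$ to $+\infty$. The claim follows by integrating in $t$, using dominated convergence for the limit.
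\end{proof}

\subsection{Bifurcation branches}
In the half-plane of parameters $(a,s)$, the Clifford tori form the \emph{trivial branch} $\{s=0\}$. For $q\in\Q\cap(0,2)$, define
\[
\B_q:=\big\{(a,s)\in(0,+\infty)\times\R:\Theta(a,s)=1/q\big\}.
\]
Writing $q=j/k$ in lowest terms, we identify each point of $\B_q$ with the minimal torus \eqref{eq:torus}.

\begin{proposition}\label{prop:branch}
There is a continuous function $s_q\colon(0,a_q]\to[0,+\infty)$, which vanishes precisely at $a_q$, such that
\[
\B_q=\big\{(a,\pm s_q(a)):0<a\leq a_q\big\}.
\]
Moreover, $\B_q$ is a connected real analytic curve, which crosses the trivial branch transversely at $(a_q,0)$.
\end{proposition}

\begin{proof}
We have $\frac12<\frac1q=\frac12\sqrt{1+a_q^{-2}}$. By Lemma~\ref{lem:twist}, the equation $\Theta(a,s)=\frac1q$ has no solution if $a>a_q$, and exactly one solution $s_q(a)\geq0$ if $a\leq a_q$, which is zero precisely when $a=a_q$. For $c\geq0$, the difference $s_q(a)-c$ has the same sign as $\Theta(a,c)-\frac1q$. Hence the sets $\{s_q>c\}$ and $\{s_q<c\}$ are open in $(0,a_q]$, so $s_q$ is continuous and $\B_q$ is connected. Finally, $\frac{\partial\Theta}{\partial a}<0$ by \eqref{eq:h}, so $\B_q$ is locally the graph of a real analytic function of $s$.
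\end{proof}

\begin{proof}[Proof of Theorem]
The values $a_q$ are dense because $q\mapsto q/\sqrt{4-q^2}$ is a homeomorphism from $(0,2)$ onto $(0,+\infty)$.

By Propositions~\ref{prop:geod} and \ref{prop:branch}, the tori \eqref{eq:torus} with $(a,s)\in\B_q$ form a connected real analytic family of $\Sone$-invariant minimal immersions. Its member at $(a_q,0)$ is a $k$-fold covering of $\Sigma_{a_q}$, and its remaining members are $X_{a,\pm s_q(a)}$ for $0<a<a_q$. By Proposition~\ref{prop:cong}, these two tori are congruent to each other and not to $\Sigma_a$. This proves (i) and (ii).

If $(a,s)\in\B_q$ and $(a,s')\in\B_{q'}$ give congruent tori, then $|s|=|s'|$ by Proposition~\ref{prop:cong}. Thus $1/q=\Theta(a,s)=\Theta(a,s')=1/q'$, proving (iii).

If $(a,s)\in\B_1$, then $j=k=1$ and, as $\dot\theta_{a,s}>0$, the function $\theta_{a,s}$ induces a diffeomorphism of $\R/2\pi\Z$. The arguments of $z$ and $w$ then determine $t$ and $\psi$, so \eqref{eq:torus} is injective, proving (iv).
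\end{proof}

\begin{proof}[Proof of Corollary]
The inequality $a<a_q$ holds for each of the infinitely many rational numbers $q$ with $2a/\sqrt{1+a^2}<q<2$. These include $q=1$ if $a<\frac1{\sqrt3}$. Now apply (ii), (iii), and (iv).
\end{proof}

\begin{remark}\label{rem:same}
Let us check that $\B_q$, $q=j/k$, is the entire bifurcation branch in the sense of \cite{BP}. The geodesics considered there are those that leave the meridian $\{\theta=0\}$ orthogonally. These are our $\gamma_{a,s}$, up to a change of the coordinate $s$ that labels their initial points. Let $Z_k$ be the closure of the set of $(a,s)$, $s\neq0$, such that $\gamma_{a,s}$ is again orthogonal to the meridian when $\theta_{a,s}=k\pi$. The branch $\B_{(j,k)}$ is defined as the connected component of $Z_k$ that contains $(a_q,0)$.

For $s\neq0$, orthogonality occurs exactly at $t=m\pi$, $m\in\Z$, and $\theta_{a,s}(m\pi)=m\pi\,\Theta(a,s)$ because $u_s$ is even and $2\pi$-periodic. Since $\Theta>\frac12$, it follows that $Z_k$ is the disjoint union of the finitely many closed connected sets $\B_{m/k}$, $0<m<2k$. Therefore $\B_{(j,k)}=\B_q$.
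\end{remark}

\begin{remark}
Further properties of these tori noted in \cite{BP} are visible in \eqref{eq:gamma}. Let $(a,s)\in\B_{j/k}$, with $s\neq0$. The torus \eqref{eq:torus} meets $\Sigma_a$ along the $2j$ circles where $\cos t=0$. Moreover, it is not embedded if $j/k\neq1$. Indeed, $\gamma_{a,s}$ is a graph $\phi=\Phi(\theta)$, where $\Phi$ has least period $2\pi k/j$. As $j/k$ is not an integer, $\Phi(\theta+2\pi)-\Phi(\theta)$ is not identically zero. It has mean zero, so it changes sign, and $\gamma_{a,s}$ crosses itself.
\end{remark}

\begin{remark}
The construction accounts for all closed geodesics in $\Omega_a$. Such a geodesic is orthogonal to a meridian wherever $\phi$ is extremal, so it is a rotation of some $\gamma_{a,s}$. If $s\neq0$, then $\phi_s(t)=\phi_s(0)$ only for $t\in2\pi\Z$, so $\gamma_{a,s}$ closes up only if $\Theta(a,s)$ is rational. Thus, up to rotations, reparametrizations, and iterates, the closed geodesics other than $\gamma_{a,0}$ are in bijection with the rational numbers in $\big(\frac12,\frac12\sqrt{1+a^{-2}}\big)$. For $a=1$, this is the known list of \^Otsuki tori, cf.~\cite[Prop.~2]{penskoi}.
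\end{remark}

\end{document}
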